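# Sharp rates and all scaling limits of discrete optimal transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gladbach, Kopfer and Maas proved that discrete transport metrics on asymptotically isotropic finite volume meshes converge to the Wasserstein metric $W_2$. We show that on every finite connected graph the discrete transport metric equals, up to an explicit additive error, the static Wasserstein distance of an intrinsic ground metric. For isotropic meshes of size $h$ this gives the Gromov–Hausdorff rate $h^{2/3}$. For the standard means under two-sided isotropy it gives $h\log(1/h)$. Both rates are sharp. Without isotropy, periodicity or stationarity, every limit point is a Wasserstein space over a geodesic metric. We give a necessary and sufficient condition for the limit to be $W_2$.

## 1. Introduction

### 1.1 Setting

**Graphs.** A *mobility* is a continuous, concave, 1-homogeneous function $\Theta:[0,\infty)^2\to[0,\infty)$ with $\Theta(1,1)>0$. Let $X$ be a connected graph with $N\ge2$ vertices and a mobility $\Theta_e$ on each edge $e=(e^-,e^+)$. Each edge is counted once, and reversing it swaps the arguments of $\Theta_e$.

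Write $\nabla_e\psi=\psi(e^+)-\psi(e^-)$ and $\Theta_e(m)=\Theta_e(m(e^-),m(e^+))$, and set
$$\mathcal A(m,\psi)=\sum_e\Theta_e(m)(\nabla_e\psi)^2,\qquad \mathcal A^*(m,\sigma)=\sup_\psi\{2\langle\psi,\sigma\rangle-\mathcal A(m,\psi)\}.$$
The discrete transport metric [Ma, Mi, CHLZ] on the probability measures $\mathcal P(X)$ is
$$\mathcal W(m_0,m_1)^2=\inf\int_0^1\mathcal A^*(m_t,\dot m_t)\,dt,$$
where the infimum is over absolutely continuous curves from $m_0$ to $m_1$.

For $\kappa\ge1$, call $\Theta$ *$\kappa$-regular* if for all $a,b\ge0$ there is $\lambda\in[0,1]$ with
$$\Theta(sa,tb)\ge\Theta(a,b)\Big(\lambda s+(1-\lambda)t-\kappa\frac{(s-t)^2}{s+t}\Big)\quad\text{for all }s,t>0.\tag{1}$$
The arithmetic, geometric, harmonic and logarithmic means, and their weighted versions, are 1-regular (see §2).

**Meshes.** We use the setting of [GKM]. Let $\Omega\subset\mathbb R^d$ be bounded, open and convex. A mesh $\mathcal T$ is a finite partition of $\overline\Omega$ into convex cells $K$ with marked points $x_K$. Its size is $h=\max_K\operatorname{diam}K$. Two cells are neighbours if their interface $(K|L)$ has positive area.

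The mesh is *$\zeta$-regular* if $B(x_K,\zeta h)\subset K$ for all cells, and if $x_K-x_L\perp(K|L)$ and $|(K|L)|\ge\zeta h^{d-1}$ for all neighbours. Put $d_{KL}=|x_K-x_L|$ and $S_{KL}=|(K|L)|/d_{KL}$.

An *admissible mean* is a mobility $\theta$ that is smooth on $(0,\infty)^2$ and has $\theta(1,1)=1$. Given admissible means with $\theta_{KL}(a,b)=\theta_{LK}(b,a)$, the metric $\mathcal W_{\mathcal T}$ is defined by the mobilities
$$\Theta_{KL}(a,b)=S_{KL}\,\theta_{KL}(a/|K|,b/|L|).$$
With $\lambda_{KL}=\partial_1\theta_{KL}(1,1)$, we have $\lambda_{KL}+\lambda_{LK}=1$ and $\theta_{KL}(a,b)\le\lambda_{KL}a+\lambda_{LK}b$. Define
$$M_K=\frac1{|K|}\sum_L\lambda_{KL}S_{KL}\,(x_K-x_L)\otimes(x_K-x_L).$$

Finally, let $P\mu(K)=\mu(K)$ for $\mu\in\mathcal P(\overline\Omega)$, and put
$$\Delta(\mu_0,\mu_1)=\mathcal W_{\mathcal T}(P\mu_0,P\mu_1)-W_2(\mu_0,\mu_1),\qquad \operatorname{Err}(\mathcal T)=\sup|\Delta|.$$
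Since $P$ is onto, the Gromov–Hausdorff distance $d_{GH}(\mathcal T)$ between $(\mathcal P(\mathcal T),\mathcal W_{\mathcal T})$ and $(\mathcal P(\overline\Omega),W_2)$ is at most $\operatorname{Err}(\mathcal T)/2$.

### 1.2 Previous results

Gigli and Maas [GM] proved convergence for the cubic grid on the torus. The main theorem of [GKM] states that $\operatorname{Err}(\mathcal T)\to0$ as $h\to0$ under *asymptotic isotropy*, meaning $M_K\le(1+o(1))I$ uniformly in $K$. No rate is stated. That paper also shows that convergence fails when there is a definite anisotropy throughout an open set. This leaves a gap between the sufficient and the necessary condition.

Non-isotropic limits have been identified for periodic graphs by Gladbach, Kopfer, Maas and Portinale [GKMP1, GKMP2], and for stationary random graphs by Gladbach and Kopfer [GK]. The paper [GKMP2] also covers general convex costs, which we do not consider. On general graphs, Erbar and Maas [EM, §2] bound $\mathcal W$ between a static $W_1$ distance and a static $W_2$ distance.

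Quantitative estimates are known for regularised data [GM, GKM], for one-dimensional periodic meshes [GKMP1], for graphs of diverging degree [GT], and for nonlocal metrics [SW]. Natale and Todeschi [NT] obtain an $O(h)$ error in the cost for finite volume schemes when the solution is smooth and positive. For arbitrary measures, Ishida and Lavenant [IL] obtain an $O(\sqrt h)$ error in the cost for a different scheme on the torus.

To my knowledge, no rate for arbitrary measures was known on general isotropic meshes, and no sharp rate was known even on the uniform grid. Nor had the limits along general meshes been described.

### 1.3 New results

On a graph, define
$$\|\psi\|^2=\max_{m\in\mathcal P(X)}\mathcal A(m,\psi),\qquad D(x,y)=\max_{\|\psi\|\le1}\big(\psi(y)-\psi(x)\big),\qquad h_X=\max_eD(e^-,e^+).$$
The seminorm $\|\cdot\|$ vanishes only on constants, so $D$ is a metric. Let $W_D$ denote the static 2-Wasserstein distance with ground metric $D$.

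**Theorem A (all finite graphs).** There is an absolute constant $C$ such that the following hold on $\mathcal P(X)\times\mathcal P(X)$.

(a) If all mobilities are $\kappa$-regular, then
$$|\mathcal W-W_D|\le C\kappa\,h_X\log N.$$

(b) For arbitrary mobilities, with $\hat h=h_X\log N$,
$$-C\big(\hat h+\hat h^{2/3}W_D^{1/3}\big)\le\mathcal W-W_D\le C\big(h_X+h_X^{2/3}W_D^{1/3}\big).$$

In statements about meshes, $C$ depends only on $\Omega$ and $\zeta$, and $C_\kappa$ also depends on $\kappa$. We take $h\le h_0(\Omega,\zeta)$.

**Theorem B (rates).** Let $\mathcal T$ be $\zeta$-regular, with any admissible means, and let $\eta\in[0,1]$. The following hold for all $\mu_0,\mu_1\in\mathcal P(\overline\Omega)$.

(a) $\Delta\le Ch^{2/3}$.

(b) If $M_K\le(1+\eta)I$ for all $K$, then $\Delta\ge-C(\eta+h\log\frac1h)$.

(c) If the means are $\kappa$-regular and $M_K\ge(1-\eta)I$ whenever $\overline K\subset\Omega$, then $\Delta\le C_\kappa(\eta+h\log\frac1h)$.

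Thus, under exactly the hypotheses of the main theorem of [GKM],
$$\operatorname{Err}(\mathcal T)\le C(\eta+h^{2/3}).$$
Under the further hypotheses of (c), the bound is $C_\kappa(\eta+h\log\frac1h)$. The matrix inequality in (c) holds with $\eta=0$ under the centre-of-mass condition of [GKM].

**Theorem C (sharpness).** Let $\mathcal T$ be the uniform cubic grid on $(0,1)^d$, with $x_K$ the cell centres and $h$ small. In each case below, $M_K\le I$ for all $K$, and $c>0$ depends only on $d$.

(a) For the logarithmic mean, $ch\log\frac1h\le d_{GH}(\mathcal T)\le Ch\log\frac1h$.

(b) For a suitable symmetric admissible mean depending on $h$, $d_{GH}(\mathcal T)\ge ch^{2/3}$.

(c) For $d=2$ and suitable weighted arithmetic means, $d_{GH}(\mathcal T)\ge ch^{2/3}$.

So both rates are optimal, and neither hypothesis of Theorem B(c) can be dropped.

**Theorem D (all limits, and an exact criterion).** Let $\mathcal T_n$ be $\zeta$-regular meshes with sizes tending to $0$, with any admissible means.

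There are a subsequence and a geodesic metric $D_\infty$ on $\overline\Omega$, with $C^{-1}|x-y|\le D_\infty(x,y)\le|x-y|$, such that
$$\mathcal W_{\mathcal T_n}(P\mu_0,P\mu_1)\to W_{D_\infty}(\mu_0,\mu_1)\quad\text{uniformly in }\mu_0,\mu_1.$$
For the full sequence, the following are equivalent.

(i) $d_{GH}(\mathcal T_n)\to0$.

(ii) $\operatorname{Err}(\mathcal T_n)\to0$.

(iii) For each unit vector $v$ there are functions $\psi_n:\mathcal T_n\to\mathbb R$ and numbers $\alpha_{KL}=\alpha^n_{KL}$, with $\theta_{KL}(a,b)\le\alpha_{KL}a+\alpha_{LK}b$ for all $a,b\ge0$, such that uniformly in $K$
$$\psi_n(K)=v\cdot x_K+o(1),\qquad \sum_L\alpha_{KL}S_{KL}\big(\psi_n(K)-\psi_n(L)\big)^2\le(1+o(1))|K|.$$

Asymptotic isotropy is the special case $\psi_n(K)=v\cdot x_K$, $\alpha=\lambda$. It is strictly stronger than (iii). For example, merge two central cells of the uniform grid on $(0,1)$, and use midpoints and a symmetric mean. The adjacent cells have $M_K=5/4$. Yet (iii) holds with $\alpha=1/2$: replace the increments of $v\cdot x_K$ by zero on the two edges at the merged cell.

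**Ideas used.** The metric $D$ is modelled on the intrinsic metric of a Dirichlet form; see [AES, W] for links with dynamic transport. The lower bound uses Hamilton–Jacobi subsolutions, as in [EMW, GLM]. We build them by randomly smoothing a min–max formula. The noise-shifting step is borrowed from the "report noisy max" mechanism of differential privacy [DR]. The upper bound sends a pulse of varying width along an optimal stationary flow. The rate $h\log\frac1h$ parallels the vanishing viscosity rate of [CD].

## 2. Preliminaries

A mobility is superadditive, hence nondecreasing in each variable. Therefore
$$\min(s,t)\,\Theta(a,b)\le\Theta(sa,tb)\le\max(s,t)\,\Theta(a,b).\tag{2}$$
By homogeneity, $\mathcal A(m,\psi)\le\|\psi\|^2m(X)$ for every nonnegative measure $m$.

We use the following standard facts (compare [EM, §2]).

- $\mathcal W$ is a length metric. For any $T>0$, $\mathcal W^2=\inf T\int_0^T\mathcal A^*dt$ over curves on $[0,T]$.
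- $\langle\psi,m_1-m_0\rangle\le\|\psi\|\,\mathcal W(m_0,m_1)$, because $\langle\psi,\sigma\rangle^2\le\mathcal A\,\mathcal A^*$ whenever $\mathcal A^*$ is finite.
- Say that $\sigma$ *has flux* $F$ if $\langle\varphi,\sigma\rangle=\sum_eF_e\nabla_e\varphi$ for all $\varphi$. Then $\mathcal A^*(m,\sigma)\le\sum_eF_e^2/\Theta_e(m)$, with $0/0=0$.
- $\mathcal A^*$ is jointly convex. Hence every coupling $\pi$ of $m_0,m_1$ satisfies
$$\mathcal W(m_0,m_1)^2\le\sum_{x,y}\pi(x,y)\,\mathcal W(\delta_x,\delta_y)^2.\tag{3}$$

**The standard means are 1-regular.** We have
$$\lambda s+(1-\lambda)t-\Big(\frac\lambda s+\frac{1-\lambda}t\Big)^{-1}=\frac{\lambda(1-\lambda)(s-t)^2}{\lambda t+(1-\lambda)s}\le\frac{(s-t)^2}{s+t}.$$
For a weighted arithmetic, geometric or harmonic mean with $\theta(a,b)>0$, the ratio $\theta(sa,tb)/\theta(a,b)$ is a weighted mean of $s,t$ of the same type. It dominates the harmonic mean with the same weight, which gives (1) with $\kappa=1$. Condition (1) is preserved by rescaling the arguments and by positive mixtures. Logarithmic means are mixtures of geometric means.

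**A width function.** We treat two cases in parallel:

| Case | $p$ | $\beta$ | $\omega(r)$ |
|---|---|---|---|
| regular | $2$ | $1/2$ | $h\log(2+r/h)$ |
| general (put $\kappa=1$) | $1$ | $2/3$ | $h+h^{2/3}r^{1/3}$ |

For $h,r>0$ and $t\in[0,r]$, put $t_*=\min(t,r-t)$ and $\ell(t)=4h(1+t_*/h)^\beta$. Direct integration gives
$$\int_0^r\Big((h/\ell)^p+\dot\ell^2+e^{-t_*/\ell}\Big)dt\le C\omega(r).\tag{4}$$

In §§3–4 we write $h=h_X$, and constants are absolute. For each pair $x,y$, fix $\psi^{xy}$ with
$$\|\psi^{xy}\|\le1,\qquad\psi^{xy}(x)=0,\qquad\psi^{xy}(y)=D(x,y).$$

## 3. The lower bounds in Theorem A

### 3.1 A smooth min–max

Indices $i,j$ range over $X\times X$. For $u\in\mathbb R^{X\times X}$, put $\Lambda(u)=\min_x\max_yu_{xy}$.

Let $Y$, $(Y_x)$ and $(Y_{xy})$ be independent random variables with the logistic density $e^{-s}/(1+e^{-s})^2$. The logarithm of this density is 1-Lipschitz. Set
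$$Z_{xy}=Y+Y_x+Y_{xy},\qquad Z_*=\max_i|Z_i|.$$
There are at most $2N^2$ variables, so $\mathbb P(Z_*>s)\le4N^2e^{-s/3}$. Hence
$$\mathbb E(Z_*-9\log N)_+\le12/N.\tag{5}$$

Given numbers $\varepsilon_i>0$, define
$$\Phi(u)=\mathbb E\,\Lambda\big((u_i+\varepsilon_iZ_i)_i\big),\qquad p_i=\partial_i\Phi,\qquad H_{ij}=\partial_i\partial_j\Phi.$$
The function $\Phi$ is smooth, since it is the convolution of a Lipschitz function with a Schwartz density.

**Lemma 1.** We have $p_i>0$, $\sum_ip_i=1$ and $\sum_j\varepsilon_j|H_{ij}|\le5p_i$.

*Proof.* Almost surely the entries $w_j=u_j+\varepsilon_jZ_j$ are distinct. For $i=(x,y)$, the number $p_i(u)$ is the probability that $\Lambda(w)=w_i$. This is the event
$$w_{xy}>w_{xy'}\ \text{ for all }y'\ne y,\qquad w_{xy}<\max_{y'}w_{x'y'}\ \text{ for all }x'\ne x.$$
The first two claims follow. Let $R=\{x\}\times X$. The description of the event also shows that $H_{ij}\le0$ for $j\in R\setminus\{i\}$, and $H_{ij}\ge0$ for $j\notin R$.

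Let $S$ be $X\times X$, $R$ or $\{i\}$. Adding $s\varepsilon_j$ to $u_j$ for all $j\in S$ amounts to shifting the single variable $Y$, $Y_x$ or $Y_{xy}$ by $s$. This changes $\log p_i$ by at most $|s|$. Thus $|\sum_{j\in S}\varepsilon_jH_{ij}|\le p_i$.

Taking differences and using the signs, the sums of $\varepsilon_j|H_{ij}|$ over $\{i\}$, $R\setminus\{i\}$ and $R^c$ are at most $p_i$, $2p_i$ and $2p_i$. ∎

Fix $\tau\in(0,\frac1{20}]$ and put $\gamma=1-10\tau^2$. In the regular case, take instead $\tau=1/(20\sqrt\kappa)$ and $\gamma=1$.

**Lemma 2.** Suppose $|\xi_i|\le\tau\varepsilon_i/5$ for all $i$. Then, for each edge mobility $\Theta$, each $u$, and all $a,b\ge0$,
$$\gamma\,\Theta(a,b)\big(\Phi(u+\xi)-\Phi(u)\big)^2\le\sum_i\Theta\big(a\,p_i(u),\,b\,p_i(u+\xi)\big)\,\xi_i^2.$$

*Proof.* Write $p_i(s)=p_i(u+s\xi)$, and define
$$\bar p_i=\int_0^1p_i\,ds,\qquad d_i=\int_0^1|\dot p_i|\,ds,\qquad\bar\xi=\Phi(u+\xi)-\Phi(u)=\sum_i\bar p_i\xi_i,$$
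$$w_i=\xi_i-\bar\xi,\qquad V=\sum_i\bar p_iw_i^2,\qquad Q=\sum_id_i^2/\bar p_i.$$
The matrix $H$ is symmetric with zero row sums, so $\dot p=H\xi=Hw$. Lemma 1 gives
$$|\dot p_i|\le\sum_j|H_{ij}||\xi_j|\le\tau p_i.\tag{6}$$

*Step 1: $\bar\xi^2Q\le20\tau^2V$.* Fix $s$ and let $S=\{j:|w_j|\ge|\bar\xi|/2\}$. For $j\notin S$ we have $|w_j|\le|\bar\xi|/2\le|\xi_j|$.

For $i\in S$, (6) gives $\bar\xi^2\dot p_i^2/p_i\le4\tau^2p_iw_i^2$.

For $i\notin S$, write $\dot p_i=A_i+B_i$, where $A_i=\sum_{j\notin S}H_{ij}w_j$ and $B_i=\sum_{j\in S}H_{ij}w_j$. By (6), $|A_i|\le\tau p_i$, and hence $|B_i|\le2\tau p_i$. Cauchy–Schwarz and (6) give
$$|\bar\xi|A_i^2\le\Big(\sum_{j\notin S}|H_{ij}||\bar\xi|\Big)\sum_{j\notin S}|H_{ij}|w_j^2\le2\tau p_i\sum_{j\notin S}|H_{ij}|w_j^2.$$
Also,
$$|\bar\xi|B_i^2\le2\tau p_i\sum_{j\in S}|H_{ij}||\bar\xi||w_j|\le4\tau p_i\sum_{j\in S}|H_{ij}|w_j^2.$$
Since $|\bar\xi|\le2|\xi_i|$, it follows that
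$$\bar\xi^2\dot p_i^2/p_i\le16\tau\sum_j|\xi_i||H_{ij}|w_j^2.$$

Sum over $i$, using (6) and the symmetry of $H$. This yields
$$\bar\xi^2\sum_i\dot p_i^2/p_i\le20\tau^2\sum_jp_jw_j^2.$$
Now integrate in $s$ and use $d_i^2\le\bar p_i\int_0^1\dot p_i^2/p_i\,ds$.

*Step 2.* We may assume $\Theta(a,b)>0$. Put $q_i=\Theta(ap_i(0),bp_i(1))/\Theta(a,b)$. By (2), $q_i$ lies between $p_i(0)$ and $p_i(1)$, so $|q_i-\bar p_i|\le d_i\le\tau\bar p_i$. Using $\sum_i\bar p_iw_i=0$ and Step 1,
$$\begin{aligned}\sum_iq_i\xi_i^2&=\bar\xi^2\sum_iq_i+2\bar\xi\sum_i(q_i-\bar p_i)w_i+\sum_iq_iw_i^2\\&\ge\bar\xi^2\sum_iq_i-2|\bar\xi|\sqrt{QV}+(1-\tau)V\\&\ge\bar\xi^2\sum_iq_i+V/2.\end{aligned}$$

In the general case, $\sum_iq_i\ge1-\sum_id_i\ge1-\sqrt Q$, and
$$\bar\xi^2\sqrt Q\le\sqrt{20}\,\tau|\bar\xi|\sqrt V\le10\tau^2\bar\xi^2+V/2.$$

In the regular case, (1) and $p_i(0)+p_i(1)\ge\bar p_i$ give $\sum_iq_i\ge1-\kappa Q$. Moreover, $\kappa\bar\xi^2Q\le20\kappa\tau^2V\le V/2$.

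In both cases, $\sum_iq_i\xi_i^2\ge\gamma\bar\xi^2$. ∎

### 3.2 A subsolution

Put $c=5h/\tau$ and $b=9c\log N$, so that $h\le c\le b/6$.

Let $u^i:X\to\mathbb R$ satisfy $\|u^i\|\le v_i$, where $v_i>0$. Choose $\varepsilon_i=cv_i$, and set $\varphi(z)=\Phi(u(z))$ and $P_i(z)=p_i(u(z))$. Since $|\nabla_eu^i|\le hv_i=\tau\varepsilon_i/5$, Lemma 2 applies on every edge. Summing over edges gives
$$\gamma\,\mathcal A(m,\varphi)\le\sum_i\mathcal A(P_im,u^i)\le\sum_iv_i^2\langle P_i,m\rangle.\tag{7}$$

Fix $m_0,m_1$, and abbreviate their distances by $\mathcal W$ and $W_D$. Apply Kantorovich duality for the cost $\frac12(D-2b)^2$, followed by Minkowski's inequality. We obtain functions $f,g$ with
$$g(y)-f(x)\le\tfrac12(D(x,y)-2b)^2,\qquad\langle g,m_1\rangle-\langle f,m_0\rangle\ge\tfrac12(W_D-2b)_+^2.$$
Take $v_{xy}=D(x,y)+h\le Nh$, and define
$$u_t^{xy}=f(x)+v_{xy}(\psi^{xy}-b)-\tfrac t2v_{xy}^2,\qquad\varphi_t=\Phi(u_t).$$
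Then $\partial_t\varphi_t=-\frac12\sum_iv_i^2P_i$. By (7),
$$\langle\partial_t\varphi_t,m\rangle+\tfrac\gamma2\mathcal A(m,\varphi_t)\le0\quad\text{for all }m\in\mathcal P(X).$$
Since $\langle\varphi,\sigma\rangle\le\frac\gamma2\mathcal A(m,\varphi)+\frac1{2\gamma}\mathcal A^*(m,\sigma)$, integration along curves gives
$$\langle\varphi_1,m_1\rangle-\langle\varphi_0,m_0\rangle\le\mathcal W^2/(2\gamma).\tag{8}$$

It remains to estimate $\varphi_0$ and $\varphi_1$. The noise satisfies
$$|\varepsilon_iZ_i|\le bv_i+Nhc\,(Z_*-9\log N)_+,$$
and the last term has expectation at most $12hc$ by (5). Bounding the minimum in $\Lambda$ by row $x$ gives
$$\varphi_0(x)\le f(x)+12hc.$$
Bounding each row maximum from below by its entry in column $y$ gives
$$\begin{aligned}\varphi_1(y)&\ge\min_x\Big[f(x)+v_{xy}(D(x,y)-2b)-\tfrac12v_{xy}^2\Big]-12hc\\&\ge g(y)-\tfrac12(h+2b)^2-12hc.\end{aligned}$$
As $(h+2b)^2+48hc\le9b^2$, (8) yields $\mathcal W^2/\gamma\ge(W_D-2b)_+^2-9b^2$. Hence
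$$\mathcal W\ge\gamma W_D-5b=\gamma W_D-225\,\tau^{-1}h\log N.$$
In the regular case, this is the lower bound in Theorem A(a). For (b), take $\tau=\frac1{20}\min\{1,(\hat h/W_D)^{1/3}\}$. ∎

The same construction has a static version, which we use in §7.

**Lemma 3.** Suppose $F(y)-F(x)\le D(x,y)+r$ for all $x,y$. Then there is $\varphi$ with $\|\varphi\|^2\le1/\gamma$ and $|\varphi-F|\le r+2b$.

*Proof.* Apply (7) with $u^{xy}=F(x)+\psi^{xy}$ and $v_{xy}=1$. Then
$$\Lambda(u(z))=\min_x\big(F(x)+D(x,z)\big)\in[F(z)-r,F(z)].$$
By (5), $|\Phi-\Lambda|\le c\,\mathbb EZ_*\le2b$. ∎

## 4. The upper bounds in Theorem A

Fix $x\ne y$, and put $r=D(x,y)$ and $\psi=\psi^{xy}$. We prove
$$\mathcal W(\delta_x,\delta_y)\le r+C\kappa\,\omega(r).\tag{9}$$
Both upper bounds then follow from (3), applied to an optimal coupling for $W_D$, and Minkowski's inequality. For (a), use $r\le Nh$. For (b), use Jensen's inequality on the term $r^{1/3}$.

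**Step 1: a stationary flow.** By the minimax theorem [Si],
$$\min_{m\in\mathcal P(X)}\sup_\varphi\big[2(\varphi(y)-\varphi(x))-\mathcal A(m,\varphi)\big]=\sup_\varphi\big[2(\varphi(y)-\varphi(x))-\|\varphi\|^2\big]=r^2.$$
Let $m$ be a minimiser. The choice $\varphi=r\psi$ gives the value $2r^2-r^2\mathcal A(m,\psi)\ge r^2$. So $\mathcal A(m,\psi)=1$, and $r\psi$ is a maximiser.

Put $\nu=rm$ and $J_e=\Theta_e(\nu)\nabla_e\psi$. The Euler–Lagrange equation reads
$$\sum_eJ_e\nabla_e\varphi=\varphi(y)-\varphi(x)\quad\text{for all }\varphi.\tag{10}$$
For the rest of this section, keep only the edges with $J_e\ne0$, oriented so that $J_e>0$. Put
$$I_e=[\psi(e^-),\psi(e^+)),\qquad E_e=J_e|I_e|=\Theta_e(\nu)(\nabla_e\psi)^2=J_e^2/\Theta_e(\nu).$$
Then $|I_e|\le h$ and $\sum_eE_e=\nu(X)=r$. Taking $\varphi=\mathbf 1_{\{\psi>s\}}$ in (10) gives
$$\sum_eJ_e\mathbf 1_{I_e}=\mathbf 1_{[0,r)}.\tag{11}$$
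In particular, if $a_e\le A(s)$ for all $e$ and all $s\in I_e$, then $\sum_eE_ea_e\le\int_0^rA(s)\,ds$.

**Step 2: splitting the edge energies.** There are $\lambda_e\in[0,1]$ such that
$$\nu(z)=\sum_{e^-=z}\lambda_eE_e+\sum_{e^+=z}(1-\lambda_e)E_e\quad\text{for all }z.\tag{12}$$

In the general case, the edges with both ends in a vertex set $S$ have total energy at most $\mathcal A(\mathbf 1_S\nu,\psi)\le\nu(S)$. Also $\sum_eE_e=\nu(X)$. These are the hypotheses of the supply–demand form of Hall's theorem [Ga], with each edge supplying its two ends. This gives (12).

In the regular case we make a specific choice: let $\lambda_e$ be given by (1) at $(\nu(e^-),\nu(e^+))$. Denote the right side of (12) by $\nu'(z)$. For small $s$ of either sign,
$$r+s\nu(z)\ge\mathcal A\big((1+s\mathbf 1_z)\nu,\psi\big)\ge r+s\nu'(z)-O(s^2).$$
Hence $\nu'=\nu$.

**Step 3: lifting densities from the line.** Cut $I_e$ at $s_e=\psi(e^-)+\lambda_e|I_e|$ into a left part $I_e^-$ and a right part $I_e^+$. For a probability density $f$ on $\mathbb R$ with tail $G(s)=\int_s^\infty f$, define
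$$m[f]=(1-G(0))\delta_x+G(r)\delta_y+\sum_eJ_e\Big(\delta_{e^-}\int_{I_e^-}f+\delta_{e^+}\int_{I_e^+}f\Big).$$
This is a probability measure by (11). Applying (10) to the function $\varphi\cdot(G\circ\psi)$ gives
$$\langle\varphi,m[f]\rangle=\varphi(x)+\sum_eJ_eG(s_e)\nabla_e\varphi.\tag{13}$$

By (12), the sum over edges in $m[f]$ equals $\bar f\nu$, where $\bar f(z)$ is an average of values of $f$ within distance $h$ of $\psi(z)$. If $\nu(z)=0$, put $\bar f(z)=f(\psi(z))$. By (11), $\langle\bar f,\nu\rangle=\int_0^rf$.

Set $q_e=\Theta_e(\bar f\nu)/\Theta_e(\nu)$. By (2), $q_e$ lies between $\bar f(e^-)$ and $\bar f(e^+)$. By monotonicity, $\Theta_e(m[f])\ge q_e\Theta_e(\nu)$.

**Step 4: the pulse.** With $\ell=\ell(t)$ from §2, let
$$f_t(s)=\frac1{2\ell}e^{-|s-t|/\ell},\qquad t\in[0,r].$$
By (13), $\frac d{dt}m[f_t]$ has flux $J_eg_e$, where
$$g_e=\partial_tG_t(s_e)=f_t(s_e)\big(1+\dot\ell\,(s_e-t)/\ell\big).$$
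Therefore the action density at time $t$ is at most
$$\sum_eE_e\frac{g_e^2}{q_e}=2\sum_eE_eg_e-\sum_eE_eq_e+\sum_eE_e\frac{(g_e-q_e)^2}{q_e}.\tag{14}$$

The first term has time integral at most $2r$, because $\int_0^rg_e\,dt=G_r(s_e)-G_0(s_e)\le1$.

For $s\in I_e$, the ratios of $\bar f_t(e^\pm)$, $q_e$ and $f_t(s_e)$ to $f_t(s)$ all lie in $[e^{-2h/\ell},e^{2h/\ell}]$. Consequently
$$\frac{(g_e-q_e)^2}{q_e}\le Cf_t(s)\Big(\frac{h^2}{\ell^2}+\dot\ell^2\Big(1+\frac{|s-t|^2}{\ell^2}\Big)\Big).$$
By (11), the last term in (14) is at most $C(h^2/\ell^2+\dot\ell^2)$.

For the middle term, use (1) in the regular case and (2) in the general case. For $s\in I_e$, they give
$$q_e\ge\lambda_e\bar f_t(e^-)+(1-\lambda_e)\bar f_t(e^+)-C\kappa(h/\ell)^pf_t(s).$$
By (11) and (12),
$$\sum_eE_eq_e\ge\int_0^rf_t-C\kappa(h/\ell)^p\ge1-e^{-t_*/\ell}-C\kappa(h/\ell)^p.$$

Integrating (14) and using (4), the total action is at most $r+C\kappa\omega(r)$. Thus
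$$\mathcal W(m[f_0],m[f_r])\le\sqrt{r\big(r+C\kappa\omega(r)\big)}\le r+C\kappa\omega(r).$$

**Step 5: the ends.** By (13), $m[f_0]-\delta_x$ has flux $J_eG_0(s_e)=4hJ_ef_0(s_e)$. Consider the curve $(1-t^2)\delta_x+t^2m[f_0]$ for $t\in[0,1]$. With $q_e$ taken for $f_0$, its action density is at most
$$\sum_eE_e\frac{(8th\,f_0(s_e))^2}{t^2q_e}\le Ch^2.$$
Hence $\mathcal W(\delta_x,m[f_0])\le Ch$. Likewise, $m[f_r]-\delta_y$ has flux $-4hJ_ef_r(s_e)$, so $\mathcal W(m[f_r],\delta_y)\le Ch$. This proves (9), and with it Theorem A. ∎

## 5. Proof of Theorem B

Now $h$ is the mesh size. For an edge $e=(K,L)$, write $\sigma_e=(K|L)$, $d_e=d_{KL}$ and $n_e=(x_L-x_K)/d_e$.

By $\zeta$-regularity and [GKM, Lemma 2.12], the following hold.

- Degrees are bounded by $C$, and $N\le Ch^{-d}$.
- $d_e$ is comparable to $h$, and both $|K|$ and $|\sigma_e|d_e$ are comparable to $h^d$.
- Any two cells $K,L$ are joined by a path with $\sum d_e\le Cd_{KL}$.

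Testing $\|\psi\|$ with the normalised volume measure on two neighbouring cells gives $h_X\le Ch$. Hence $D(K,L)\le Cd_{KL}$ for all cells.

**Lemma 4.** For all cells, $D(K_0,K_1)\le d_{K_0K_1}+Ch^{2/3}$. Under the hypotheses of Theorem B(c), the error term can be replaced by $C_\kappa(\eta+h\log\frac1h)$.

*Proof.* Let $r=d_{K_0K_1}>0$ and $v=(x_{K_1}-x_{K_0})/r$. Put $\varphi(K)=v\cdot x_K$. Given $\psi$ with $\|\psi\|\le1$, set $u=\psi-\varphi$. We must bound $u(K_1)-u(K_0)$. We regard $u$ also as a piecewise constant function on $\Omega$.

*A moving average.* Fix a ball $B(o,R)\subset\Omega$ and a function $0\le\chi\in C_c^\infty(B(0,1))$ with $\int\chi^2=1$. Take $\ell(t)$ from §2. For small $h$ we have $2\ell\le R$. Define
$$z(t)=\Big(1-\frac{2\ell}R\Big)(x_{K_0}+tv)+\frac{2\ell}Ro,\qquad f_t(x)=\ell^{-d}\chi\Big(\frac{x-z}\ell\Big)^2,\qquad U(t)=\int uf_t.$$
By convexity, $B(z,2\ell)\subset\Omega$. The densities $f_0$ and $f_r$ are supported within distance $Ch$ of $x_{K_0}$ and $x_{K_1}$, respectively. So
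$$|U(0)-u(K_0)|+|U(r)-u(K_1)|\le Ch.$$

We have $\partial_tf+\operatorname{div}(fV)=0$ for $V=\dot z+\dot\ell(x-z)/\ell$. On the support of $f$, $|V-v|\le C(\ell+|\dot\ell|)$. The divergence theorem gives
$$\dot U=\sum_eJ_e\nabla_eu,\qquad J_e=\int_{\sigma_e}fV\cdot n_e.$$
For any nonnegative measure $m$, Young's inequality then gives
$$2\dot U\le\mathcal A(m,\psi)-\mathcal A(m,\varphi)+\sum_e\frac{(J_e-\Theta_e(m)\nabla_e\varphi)^2}{\Theta_e(m)}.\tag{15}$$

*Choice of $m$.* Fix $t$. Put $\varepsilon=h/\ell\le\frac14$ and $\mathcal S=\{K:|x_K-z|\le\ell+h\}$. Cells in $\mathcal S$ have closure in $\Omega$. Let $m(K)=\rho_K|K|$, where
$$\rho_K=\ell^{-d}\Big(\chi\Big(\frac{x_K-z}\ell\Big)+\varepsilon\Big)^2\ \text{ for }K\in\mathcal S,\qquad\rho_K=0\ \text{ otherwise}.$$
Only edges touching $\mathcal S$ contribute to (15), and over these edges $\sum|\sigma_e|d_e\le C\ell^d$.

For every cell $K$,
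$$|\sqrt{\rho_K}-\sqrt f|\le C\varepsilon\ell^{-d/2}\quad\text{on }\overline K.\tag{16}$$
By (2), the same bound holds on $\sigma_e$ with $\theta_e=\theta_{KL}(\rho_K,\rho_L)$ in place of $\rho_K$. If $f$ does not vanish identically on $\sigma_e$, then both cells belong to $\mathcal S$, so $\theta_e\ge\varepsilon^2\ell^{-d}$. In all cases, therefore,
$$f\le C\theta_e\le C\ell^{-d},\qquad|f-\theta_e|^2\le C\varepsilon^2\ell^{-d}\theta_e\quad\text{on }\sigma_e.$$
Now $\Theta_e(m)=|\sigma_e|\theta_e/d_e$ and $J_e-\Theta_e(m)\nabla_e\varphi=\int_{\sigma_e}(fV-\theta_ev)\cdot n_e$. Inserting these bounds into (15) gives
$$2\dot U\le m(\mathcal T)-\mathcal A(m,\varphi)+C(\varepsilon^2+\ell^2+\dot\ell^2).\tag{17}$$

*General case.* By (16), $m(\mathcal T)=1+O(\varepsilon)$. Also,
$$\begin{aligned}\mathcal A(m,\varphi)&=\sum_e\Big(\int_{\sigma_e}f\,v\cdot n_e\Big)\nabla_e\varphi+O(\varepsilon)\\&=-\sum_K(v\cdot x_K)\int_Kv\cdot\nabla f+O(\varepsilon)=1+O(\varepsilon).\end{aligned}$$
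In the last step we replaced $x_K$ by $x$, used $\int|\nabla f|\le C/\ell$, and integrated by parts. Hence $\dot U\le C(\varepsilon+\ell^2+\dot\ell^2)$. Here $\ell^2\le Ch^{2/3}$, so (4) gives the first claim.

*Regular case.* In (1) for $\theta_{KL}$ at $(1,1)$, differentiability forces $\lambda=\lambda_{KL}$. So
$$\theta_e\ge\lambda_{KL}\rho_K+\lambda_{LK}\rho_L-2\kappa(\sqrt{\rho_K}-\sqrt{\rho_L})^2.$$
Together with (16), this gives
$$\mathcal A(m,\varphi)\ge\sum_Km(K)\,v\cdot M_Kv-C\kappa\varepsilon^2\ge(1-\eta)\,m(\mathcal T)-C\kappa\varepsilon^2.$$
By (17), $\dot U\le C_\kappa(\eta+\varepsilon^2+\ell^2+\dot\ell^2)$. Now $\ell^2\le Ch$, and (4) gives the second claim. ∎

*Proof of Theorem B.* Let $\widetilde W$ be the static distance between $P\mu_0$ and $P\mu_1$ for the ground metric $d_{KL}$. Moving the mass of each cell to its marked point shows that $|\widetilde W-W_2(\mu_0,\mu_1)|\le2h$. Parts (a) and (c) now follow from Lemma 4 and the upper bounds in Theorem A.

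For (b), replace $\theta_{KL}$ by the larger mean $\lambda_{KL}a+\lambda_{LK}b$. This can only decrease $\mathcal W_{\mathcal T}$, and the new means are 1-regular. For these means, a unit vector $v$, and $\varphi(K)=v\cdot x_K$,
$$\|\varphi\|^2=\max_Kv\cdot M_Kv\le1+\eta.$$
So $D(K,L)\ge d_{KL}/\sqrt{1+\eta}$, and Theorem A(a) gives (b). ∎

## 6. Proof of Theorem C

**Lemma 5.** Consider the path $\{0,\dots,n\}$ with mobility $\theta$ on every edge. For the logarithmic mean,
$$\mathcal W(\delta_0,\delta_n)\ge n+\tfrac1{48}\log n.$$
For $\theta=\min$,
$$\mathcal W(\delta_0,\delta_n)\ge n+\tfrac1{24}n^{1/3}.$$

*Proof.* Take a curve of finite action from $\delta_0$ to $\delta_n$ on the time interval $[0,n]$. On a path the flux $F$ is unique, and $\mathcal A^*=\sum_eF_e^2/\Theta_e$. Extend $m$, $F$ and $\Theta$ by zero to $\mathbb Z$.

Let $x_e$ be the midpoint of $e$, and put $a_e=\frac12(m(e^-)+m(e^+))\ge\Theta_e$. Let $\mu$ be the mean of $m$. Define
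$$s^2=\sum_ea_e(x_e-\mu)^2=\operatorname{Var}(m)+\tfrac14,$$
$$R=\sum_e\Big(\frac{(F_e-\Theta_e)^2}{\Theta_e}+a_e-\Theta_e\Big)=\mathcal A^*-2\dot\mu+1.$$
The action equals $n+\mathcal E$, where $\mathcal E=\int_0^nR\,dt$.

Since $\sum_ea_e(x_e-\mu)=0$, we have $s\dot s=\sum_e(F_e-a_e)(x_e-\mu)$. By Cauchy–Schwarz, $(F_e-a_e)^2/a_e$ is at most the $e$-th summand of $R$. Hence
$$|\dot s|\le\sqrt R.$$
Note that $s(0)=\frac12$, and put $\bar s=\max_ts(t)$.

For the logarithmic mean, $\theta(a,b)\le\frac14(\sqrt a+\sqrt b)^2$. So $R\ge\frac14\sum_e(\nabla_e\sqrt m)^2$. Summation by parts and Cauchy–Schwarz give
$$1=\Big(\sum_e(x_e-\mu)\nabla_em\Big)^2\le4s^2\sum_e(\nabla_e\sqrt m)^2\le16s^2R.$$
Thus $R\ge1/(16s^2)$, and hence also $R\ge|\dot s|/(4s)$. Therefore
$$\mathcal E\ge\max\Big\{\frac n{16\bar s^2},\ \frac14\log(2\bar s)\Big\}\ge\frac{\log n}{16}.$$
For the last step, distinguish whether $\bar s\le n^{1/4}$.

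For $\theta=\min$, we have $R\ge\frac12\sum_e|\nabla_em|\ge\max m$. By Chebyshev's inequality, mass at least $3/4$ lies on at most $4s+1\le6s$ points. So $R\ge1/(8s)$, and hence $R\ge|\dot s|/\sqrt{8s}$. Distinguishing whether $\bar s\le n^{2/3}$, we get
$$\mathcal E\ge\max\Big\{\frac n{8\bar s},\ \sqrt{\bar s/2}-\frac12\Big\}\ge\frac{n^{1/3}}8.$$

Both claims follow from $\sqrt{n(n+a)}\ge n+a/3$ for $0\le a\le n$. ∎

On this path, testing with uniform measures on intervals gives $D(k,l)\le|k-l|+\frac12$. So Lemma 5 also shows that both upper bounds in Theorem A have the optimal order.

Now identify the cubic grid with $\{0,\dots,n\}^d$. Then $\mathcal W_{\mathcal T}=\mathcal W/(n+1)$, where $\mathcal W$ has the mobilities $\theta_e$. The space $(\mathcal P([0,1]^d),W_2)$ has diameter $\sqrt d$. Write $\mathbf 0,\mathbf n$ for opposite corners. Comparing diameters gives
$$2d_{GH}(\mathcal T)\ge\frac{\mathcal W(\delta_{\mathbf 0},\delta_{\mathbf n})}{n+1}-\sqrt d.\tag{18}$$

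**Parts (a) and (b).** Suppose all edges carry the same symmetric mean. Then $M_K\le I$, with equality for interior cells.

Test $\mathcal A^*$ with sums of functions of one coordinate. By superadditivity of $\theta$, the action of a curve is at least the sum of the actions of its $d$ marginals. Hence $\mathcal W(\delta_{\mathbf 0},\delta_{\mathbf n})$ is at least $\sqrt d$ times the corresponding distance on the path.

Part (a) follows from Lemma 5, (18) and Theorem B. For (b), apply the same argument to the admissible mean
$$\Big(\frac{a^{-n}+b^{-n}}2\Big)^{-1/n}\le2^{1/n}\min(a,b).$$
The factor $2^{1/n}$ changes the bound in Lemma 5 by only $O(1)$.

**Part (c).** Put $L=n^{2/3}$ and
$$w(k)=\frac12-\frac{\max(-3L,\min(k,3L))}{12L}\in\Big[\frac14,\frac34\Big].$$
On the edge from $(i,j)$ to $(i+1,j)$, use the arithmetic mean with weight $w(i-j)$ on the left end. On vertical edges use weights $\frac12$.

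At each vertex, the horizontal weights sum to at most $1$, and so do the vertical weights. Hence $M_K\le I$. If $|i-j|\le2L$, the horizontal weights sum to at most $1-\frac1{12L}$.

Fix $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$. For a small constant $c>0$, put
$$\psi(i,j)=\frac{i+j}{\sqrt2}\Big(1+\frac cL\chi\Big(\frac{i-j}L\Big)\Big).$$
We have $\|\psi\|^2=\max\Gamma$, where $\Gamma(i,j)$ is the weighted sum of the squared increments of $\psi$ at $(i,j)$.

If $|i-j|>2L$, all these increments equal $1/\sqrt2$, so $\Gamma\le1$. Otherwise, put
$$B=c(i+j)L^{-2}\chi'\big((i-j)/L\big)=O(cL^{-1/2}).$$
The horizontal increments are $(1+B+O(c/L))/\sqrt2$, and the vertical ones are $(1-B+O(c/L))/\sqrt2$. For small $c$, therefore,
$$\Gamma\le1+B^2-\frac{(1+B)^2}{24L}+O(c/L)\le1.$$
Thus $\mathcal W(\delta_{\mathbf 0},\delta_{\mathbf n})\ge\psi(\mathbf n)-\psi(\mathbf 0)=\sqrt2\,(n+cn^{1/3})$. Apply (18). ∎

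## 7. Proof of Theorem D

**Compactness.** Let $D_n(x,y)$ be the intrinsic distance between the cells of $\mathcal T_n$ containing $x$ and $y$. Since $M_K\le CI$, the functions $K\mapsto v\cdot x_K$ have seminorm at most $C|v|$. With Lemma 4 this gives, uniformly in $x,y$,
$$C^{-1}|x-y|-o(1)\le D_n(x,y)\le|x-y|+o(1).$$
By the triangle inequality, the $D_n$ are asymptotically equicontinuous. So a subsequence converges uniformly to a metric $D_\infty$ with the stated bounds.

Couplings of $\mu_0,\mu_1$ project onto couplings of $P\mu_0,P\mu_1$, and every coupling of the latter pair arises in this way. Since $h_X\log N\to0$, Theorem A(b) gives the uniform convergence to $W_{D_\infty}$.

Each $\mathcal W_{\mathcal T_n}$ is a length metric. By compactness, $\delta_x$ and $\delta_y$ therefore have a $W_{D_\infty}$-midpoint $\mu$. It satisfies
$$\int\big(D_\infty(x,z)^2+D_\infty(z,y)^2\big)\,d\mu(z)=\tfrac12D_\infty(x,y)^2.$$
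So $\mu$-almost every $z$ is a midpoint of $x$ and $y$. A compact metric space with midpoints is geodesic.

**(ii)⇒(i).** This follows from $d_{GH}\le\operatorname{Err}/2$.

**(i)⇒(ii).** Let $D_\infty$ be any subsequential limit. By uniqueness of Gromov–Hausdorff limits, $(\mathcal P(\overline\Omega),W_2)$ and $(\mathcal P(\overline\Omega),W_{D_\infty})$ are isometric. The identity is a 1-Lipschitz surjection from the first space to the second.

A 1-Lipschitz surjection of a compact metric space onto itself is an isometry [BBI, Theorem 1.6.15]. Hence $W_{D_\infty}=W_2$ for every subsequential limit, which gives (ii).

**Reformulation of (iii).** Each mean is the infimum of its linear majorants. The minimax theorem therefore gives
$$\|\psi\|^2=\inf_\alpha\max_K\frac1{|K|}\sum_L\alpha_{KL}S_{KL}\big(\psi(K)-\psi(L)\big)^2,$$
with $\alpha$ ranging over the families allowed in (iii). So (iii) says exactly that, for each unit vector $v$, there are functions $\psi_n(K)=v\cdot x_K+o(1)$ with $\limsup\|\psi_n\|\le1$.

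**(iii)⇒(ii).** Every subsequential limit satisfies $D_\infty(x,y)\ge v\cdot(y-x)$ for all unit vectors $v$. Hence $D_\infty$ is the Euclidean metric.

**(ii)⇒(iii).** Apply (ii) and Theorem A(b) to Dirac masses. This gives $D(K,L)\ge d_{KL}-o(1)$ uniformly. Now apply Lemma 3 to $F(K)=v\cdot x_K$, with $\tau=(h_X\log N)^{1/3}$ for large $n$. Then $\gamma\to1$ and $b\to0$, so the lemma supplies the required functions $\psi_n$. ∎
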